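# Probabilistic Gelfand duality for operator systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Furber and Jacobs proved that the Kleisli category of the Radon monad is dual to commutative C\*-algebras with unital positive maps. Westerbaan extended this Kleisli theorem to all C\*-algebras. We extend these dualities from the free algebras to all Eilenberg–Moore algebras, at every matrix level. In particular, operator systems are comonadic over C\*-algebras, and compact matrix convex sets are monadic over compact Hausdorff spaces. We also characterize all convex classes of positive maps for which the Kleisli theorem holds, and determine their Eilenberg–Moore categories. Complete positivity is the least such class.

## 1. Results

C\*-algebras and homomorphisms are unital, and homomorphisms preserve the involution. Operator systems are norm complete. The zero algebra and the zero system are allowed. "Cp" means completely positive, and "ucp" means unital and cp.

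Let n ∈ {1, 2, …, ∞}. For n = ∞, "n-positive" means cp, and "dimension at most n" is no restriction. We use two categories:

- OS_n: operator systems and unital n-positive maps.
- Alg_n: C\*-algebras whose irreducible representations have dimension at most n, and homomorphisms.

### Previously known results

Let 𝓡 be the Radon monad on the category CH of compact Hausdorff spaces.

- Furber and Jacobs [FJ, Theorem 5.1] proved that Kl(𝓡) is dual to commutative C\*-algebras with unital positive maps. They also embedded all C\*-algebras with unital positive maps contravariantly and fully in EM(𝓡), leaving cp maps to future work.
- Świrszcz [Sw] identified EM(𝓡) with the compact convex subsets of locally convex spaces. By Kadison duality, this category is dual to OS_1.
- Westerbaan [We] proved that all C\*-algebras with unital positive maps form the Kleisli category of a comonad Ω on Alg_∞. His method also covers cp maps. He notes that it reveals little about the comonad. For ucp maps, the comonad is given by the universal C\*-algebra of Kirchberg and Wassermann [KW]. For von Neumann algebraic and measurable versions, see [We, Fu, FL, LL].
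- OS_∞ is dual to compact matrix convex sets [WW, DK]. Blecher and Pretorius [BP] characterize these abstractly. Their hypotheses include local convexity at the first level, and that points are determined by their scalar compressions.

To my knowledge, the Eilenberg–Moore categories of the noncommutative versions of 𝓡 have not been determined. The monadicity theorems in [CT, LL] concern forgetful functors, whereas Theorem B below concerns the comonadicity of a left adjoint.

### New results

Put M = M_n for finite n, and M = B(ℓ²) for n = ∞. For X ∈ CH, let DX ⊂ ℓ^∞(X,M) be the operator system of weak\*-continuous functions X → M. For an operator system S, let ΣS = UCP(S,M), which is compact Hausdorff in the pointwise weak\* topology. Define a monad on CH by

$$\mathcal R_nX=\Sigma DX,$$

with unit x ↦ ev_x and multiplication μ(Φ)(f) = Φ(φ ↦ φ(f)).

Thus 𝓡_1 = 𝓡. For finite n, 𝓡_n X is the space of quantum instruments on an n-level system with outcomes in X. It is a compact Hausdorff version of the instrument monad of [Fr].

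**Theorem A.** *For every 1 ≤ n ≤ ∞, the functor Σ induces an equivalence*

$$\mathrm{OS}_n^{\rm op}\simeq \mathrm{EM}(\mathcal R_n).$$

*For finite n, it restricts to a duality between Kl(𝓡_n) and the algebras C(X,M_n) with ucp maps.*

The main theorem of [FJ] is the restriction to free algebras with n = 1. The case n = ∞ shows that the ucp maps A → B between arbitrary C\*-algebras are exactly the 𝓡_∞-algebra maps ΣB → ΣA.

The forgetful functor Alg_n → OS_n has a left adjoint F_n, recalled in §5. It induces a comonad Q_n on Alg_n whose Kleisli maps are the ucp maps. Under Gelfand duality, Q_1 is 𝓡. The comonad Q_∞ is the ucp version of Westerbaan's comonad.

**Theorem B.** *For every 1 ≤ n ≤ ∞, the functor F_n is comonadic: the comparison functor OS_n → Coalg(Q_n) is an equivalence.*

Now let 𝒞 be a category whose objects are all C\*-algebras and whose morphisms are some unital positive maps, including all homomorphisms. Call 𝒞 a *Kleisli class* if the inclusion Alg_∞ → 𝒞 has a left adjoint. Then 𝒞 is the Kleisli category of the induced comonad G_𝒞. Call 𝒞 *convex* if its hom-sets are convex. Consider two closure properties:

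- *Products:* if each φ_i: A → B_i is in 𝒞, then so is (φ_i): A → ∏B_i.
- *Corestriction:* if φ ∈ 𝒞(A,B) has range in a C\*-subalgebra B_0, then φ ∈ 𝒞(A,B_0).

Call an operator system S *𝒞-stable* if θφ is cp for every ucp map φ: S → B and every θ ∈ 𝒞(B,B′). These systems form a full subcategory Stab(𝒞) of OS_∞.

**Theorem C.**

1. *𝒞 is a convex Kleisli class if and only if it contains all ucp maps and is closed under products and corestriction. In particular, the ucp maps form the least convex Kleisli class.*
2. *For every convex Kleisli class, Coalg(G_𝒞) ≃ Stab(𝒞).*
3. *For two such classes, 𝒞 ⊂ 𝒟 if and only if Stab(𝒟) ⊂ Stab(𝒞). In particular, only for the ucp class is every operator system stable.*
4. *There are at least continuum many convex Kleisli classes.*

Theorem C applies to the class 𝒫_k of unital k-positive maps. For k = 1 it determines the coalgebras of Ω. Świrszcz's theorem suggests that these should be dual to compact convex sets, but they are not.

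**Theorem D.** *For each finite k, the category Stab(𝒫_k) contains continuum many pairwise non-isomorphic systems of dimension 2k+1 that are all isomorphic in OS_k. Moreover, Coalg(Ω) is not equivalent to OS_1.*

The main new content of Theorems A and B is essential surjectivity for n ≥ 2. Both local convexity and separation by scalar compressions must be derived from the monad laws. Theorem 1 in §3 does this.

## 2. Standard facts

We use Stinespring's theorem and Arveson's extension theorem: a ucp map into B(H) extends to a ucp map on any larger operator system. We also use Kadison's inequality θ(a)² ≤ θ(a²), for self-adjoint a and a unital positive map θ between C\*-algebras. See [Pa] for these. We need the following facts as well.

**(F1)** An m-positive map from an operator system to M_m is cp [Pa, Theorem 6.1]. Hence an n-positive map into an algebra in Alg_n is cp.

**(F2)** An element of M_m(S) is positive if its images under all ucp maps S → M_l, l ≤ m, are positive. A map S → B(H) is m-positive if its compressions to all subspaces of dimension at most m are cp. Both statements hold because a vector of H^m involves only m vectors of H.

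**(F3)** If S ≠ 0, every bounded real functional f on S_sa with f(1) = 0 equals (‖f‖/2)(ω − ω′) for some states ω, ω′. This follows from Hahn–Banach extension to a C\*-algebra and the Jordan decomposition. Consequently, if a lies outside a closed subsystem S_0 ⊂ S, there are two states that agree on S_0 and differ at a.

**(F4)** S_sa is the ordered space of continuous affine real functions on the state space of S (Kadison; see [Al, Theorem II.1.8]).

**(F5)** *Let A_0 be a C\*-subalgebra of A ∈ Alg_n. Suppose that any two representations of A on the same Hilbert space of dimension at most n are equal if they agree on A_0. Then A_0 = A.*

For n = ∞ this is the surjectivity of epimorphisms [HN]. Here is a proof for all n. Conjugating a representation π of dimension at most n by the unitaries of π(A_0)′ shows that π(A_0)′ = π(A)′.

If n = ∞, take π universal. Then A_0 is weak\*-dense in the bidual of A, so A_0 = A by Hahn–Banach.

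If n is finite, irreducible representations of A remain irreducible on A_0. By the hypothesis, inequivalent ones remain inequivalent. Kaplansky's Stone–Weierstrass theorem [Di, §11.1] says that a subalgebra of a type I C\*-algebra with these two properties is the whole algebra.

## 3. Congruences on spaces of ucp maps

**Theorem 1.** *Let T be an operator system, H a nonzero Hilbert space, and ∼ an equivalence relation on UCP(T,B(H)). Assume:*

*(i) If φ_j ∼ ψ_j for 1 ≤ j ≤ r and θ: B(H)^r → B(H) is ucp, then θ∘(φ_1,…,φ_r) ∼ θ∘(ψ_1,…,ψ_r).*

*(ii) The relation is closed for pointwise strong operator convergence.*

*For states on T, write ω ≈ ω′ if ω(·)1 ∼ ω′(·)1. Define the closed operator subsystem*

$$S=\{a\in T:\ \omega(a)=\omega'(a)\text{ whenever }\omega\approx\omega'\}.$$

*Then φ ∼ ψ if and only if φ and ψ agree on S.*

Steps 1 and 2 below use classical ideas from the scalar case; compare [Sw, Ke]. Step 3 passes to matrices, using the well-known measure-and-prepare formula for a depolarizing channel.

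*Proof.* We may assume T ≠ 0. By (i), the relation respects convex combinations.

**Step 1: cancellation.** We claim that for 0 < t ≤ 1,

$$t\varphi+(1-t)\zeta\sim t\psi+(1-t)\zeta'\ \text{ and }\ \zeta\sim\zeta'\quad\Longrightarrow\quad\varphi\sim\psi. \tag{1}$$

By convexity we may replace ζ′ by ζ. The set

$$J=\{s\in[0,1]: s\varphi+(1-s)\zeta\sim s\psi+(1-s)\zeta\}$$

is closed by (ii), so it has a largest element s ≥ t. Using s ∈ J twice gives

$$\frac{s\varphi+[s\varphi+(1-s)\zeta]}{1+s}\sim\frac{s\varphi+s\psi+(1-s)\zeta}{1+s}\sim\frac{s\psi+[s\psi+(1-s)\zeta]}{1+s}.$$

Thus 2s/(1+s) ∈ J. Maximality forces s = 1, which proves (1).

**Step 2: states.** Put

$$N=\{t(\omega-\omega'):t\ge0,\ \omega\approx\omega'\}\subset (T_{\rm sa})^*.$$

Since ≈ is convex and symmetric, N is a real linear subspace.

Suppose ω, ω′ are states with ω − ω′ ∈ N. Write ω − ω′ = t(ν − ν′) with ν ≈ ν′. Then (ω + tν′)/(1+t) = (ω′ + tν)/(1+t), so ω ≈ ω′ by (1).

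Together with (F3), this gives

$$\{f\in N:\|f\|\le2\}=\{t(\omega-\omega'):0\le t\le1,\ \omega\approx\omega'\}.$$

By (ii), the graph of ≈ is weak\*-compact, so the right-hand side is weak\*-compact. The Krein–Šmulian theorem now shows that N is weak\*-closed. Hence N is the annihilator of its preannihilator S_sa. Therefore

$$\omega\approx\omega'\iff\omega|_S=\omega'|_S. \tag{2}$$

If φ ∼ ψ and ρ is a state on B(H), then (i) with θ = ρ(·)1 gives ρφ ≈ ρψ. So φ and ψ agree on S. It remains to prove the converse.

**Step 3: matrices.** Let e_1,…,e_r be positive operators with sum 1. Suppose that for each j the states ω_j and ω′_j agree on S. Then

$$\sum_j\omega_j(\cdot)e_j\ \sim\ \sum_j\omega_j'(\cdot)e_j. \tag{3}$$

This follows from (2) and (i), with θ(x_1,…,x_r) = ∑ρ(x_j)e_j for any state ρ on B(H).

Let P be a projection of finite rank m ≥ 1. For a unit vector v ∈ PH, let p_v be the projection onto ℂv. The average of p_v ⊗ p_v over the unit sphere of PH is (1 + flip)/(m(m+1)) on PH ⊗ PH. By Carathéodory's theorem, this average is a finite convex combination ∑λ_j p_{v_j} ⊗ p_{v_j}. Put e_j = mλ_j p_{v_j}. Pairing the first tensor factor with x gives

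$$\sum_j\langle xv_j,v_j\rangle e_j=\frac{PxP+\operatorname{Tr}(PxP)P}{m+1}\qquad(x\in B(H)).$$

In particular, ∑e_j = P.

Fix a state ω_0 on T. For φ ∈ UCP(T,B(H)), define ucp maps

$$\varphi_P=P\varphi(\cdot)P+\omega_0(\cdot)(1-P),\qquad \zeta_\varphi=\tfrac1m\operatorname{Tr}(P\varphi(\cdot)P)\,P+\omega_0(\cdot)(1-P).$$

Then

$$\tfrac1{m+1}\varphi_P+\tfrac m{m+1}\zeta_\varphi=\sum_j\langle\varphi(\cdot)v_j,v_j\rangle e_j+\omega_0(\cdot)(1-P). \tag{4}$$

Suppose φ and ψ agree on S. By (3), the right-hand sides of (4) for φ and ψ are equivalent, and also ζ_φ ∼ ζ_ψ. By (1), φ_P ∼ ψ_P.

As P increases to 1, φ_P → φ and ψ_P → ψ pointwise strongly. So φ ∼ ψ by (ii). ∎

## 4. Proof of Theorem A

A unital map S → DX is n-positive if and only if its evaluation at each point of X is n-positive. By (F1), this means that each evaluation is ucp. Exchanging arguments therefore gives a natural bijection

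$$\mathrm{OS}_n(S,DX)\cong\mathrm{CH}(X,\Sigma S).$$

The monad of this adjunction is 𝓡_n. The comparison functor sends S to ΣS, with structure map β_S(Φ)(s) = Φ(φ ↦ φ(s)). It sends DX to the free algebra on X. For finite n we have DX = C(X,M_n), so (F1) gives the assertion about Kleisli categories.

Let (X,β) be any 𝓡_n-algebra. Each ucp map θ: M^r → M defines an operation on X:

$$\theta_X(x_1,\dots,x_r)=\beta\big(f\mapsto\theta(f(x_1),\dots,f(x_r))\big).$$

Algebra maps preserve these operations. On ΣS, the operation sends (φ_1,…,φ_r) to θ∘(φ_1,…,φ_r).

**Essential surjectivity.** The map β: ΣDX → X is a continuous algebra map, split in CH by the unit. Hence the relation β(φ) = β(ψ) satisfies (i) of Theorem 1. It satisfies (ii) because bounded strongly convergent nets converge weak\*.

So there is a subsystem S ⊂ DX such that β and the restriction map q: ΣDX → ΣS have the same fibres. The map q is an algebra map, and it is surjective by Arveson's theorem. By compactness there is a homeomorphism h: X → ΣS with hβ = q. Moreover,

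$$h\beta\circ\mathcal R_n\beta=h\beta\mu=q\mu=\beta_S\circ\mathcal R_nq=\beta_S\circ\mathcal R_nh\circ\mathcal R_n\beta .$$

Since 𝓡_nβ is a split epimorphism, hβ = β_S∘𝓡_n h. Thus h is an isomorphism of algebras.

**Full faithfulness.** The functor is faithful because states separate elements.

Let h: ΣS′ → ΣS be an algebra map. For every state ρ on M, h commutes with the operation ρ(·)1. The fixed points of this operation are the maps ω(·)1 with ω a state. So h restricts to a continuous affine map h_1 between state spaces, and ρ∘h(φ) = h_1(ρφ).

By (F4), there is a unital positive map g: S → S′ with h_1(ω) = ωg. Then ρ∘h(φ) = ρφg for all ρ, so h(φ) = φg. In particular, φg is cp for every φ ∈ ΣS′.

Every ucp map S′ → M_l with l ≤ n is a corner of an element of ΣS′: pad it with a state. Hence g is n-positive by (F2). ∎

## 5. Proof of Theorem B

### The left adjoint

We follow the construction of [KW]. Define

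$$\eta_S:S\to\prod_{m\le n,\ m<\infty}\ \prod_{\varphi\in \mathrm{UCP}(S,M_m)}M_m,\qquad \eta_S(s)=(\varphi(s))_\varphi .$$

Let FS = F_nS be the C\*-algebra generated by the range of η_S. For finite n it satisfies the polynomial identities of M_n, so it lies in Alg_n.

The map η_S is ucp and is isometric on self-adjoint elements. By (F2), it is an isomorphism in OS_n onto a closed subsystem of FS.

Let φ: S → B be unital and n-positive, with B ∈ Alg_n. It is cp by (F1). For every noncommutative polynomial p,

$$\|p(\varphi(s_1),\dots,\varphi(s_r))\|\le\|p(\eta_S(s_1),\dots,\eta_S(s_r))\|.$$

For finite n, this follows by composing φ with the irreducible representations of B. For n = ∞, represent B faithfully and take strong limits of finite-dimensional compressions of φ.

Hence there is a unique homomorphism φ^♯: FS → B with φ^♯η_S = φ. This gives the adjunction. For n = 1, Stone–Weierstrass identifies FS with the continuous functions on the state space of S, and Q_1 with the dual of 𝓡.

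### Coalgebras as barycentre operations

The next lemma is the standard iteration-free description of coalgebras; compare [MW].

Let 𝒞 be a category that contains Alg_n and has the same objects. Suppose the inclusion has a left adjoint G with unit γ. For φ ∈ 𝒞(A,B), let φ^♭: GA → B be the homomorphism with φ^♭γ_A = φ. The induced comonad has counit id^♭ and comultiplication G(γ_A). For 𝒞-maps f, φ and homomorphisms π,

$$G(f)=(\gamma f)^\flat,\qquad \varphi^\flat G(f)=(\varphi f)^\flat,\qquad (\pi\varphi)^\flat=\pi\varphi^\flat .$$

**Lemma 2.** *The formula b(φ) = φ^♭α gives a bijection between coalgebra structures α: A → GA and families of maps b: 𝒞(A,B) → Hom(A,B), indexed by B, such that*

*(b1) b(π) = π for homomorphisms π;*

*(b2) b(θ∘b(φ)) = b(θφ) for 𝒞-maps θ, φ.*

*Such families also satisfy*

*(b3) b(πφ) = π∘b(φ) for homomorphisms π.*

*A homomorphism h: (A,b) → (A′,b′) is a coalgebra map if and only if b′(φ)h = b(φh) for all φ.*

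*Proof.* Property (b3) follows from (b2) and (b1).

Given α, the counit law gives (b1). Coassociativity gives (b2):

$$b(\theta b(\varphi))=(\theta\varphi^\flat)^\flat G(\alpha)\alpha=(\theta\varphi^\flat)^\flat G(\gamma_A)\alpha=b(\theta\varphi).$$

Given b, put α = b(γ_A). By (b3), φ^♭α = b(φ). So the counit law follows from (b1). By (b2),

$$G(\alpha)\alpha=b(\gamma_{GA}\,b(\gamma_A))=b(\gamma_{GA}\gamma_A)=G(\gamma_A)\alpha .$$

The two constructions are mutually inverse, since γ_A^♭ = id.

Composing α′h = G(h)α with φ^♭ gives the stated condition on h. Taking φ = γ_{A′} gives the converse. ∎

### The equivalence

Apply Lemma 2 to the ucp maps between algebras in Alg_n. The comparison functor sends S to (FS, F(η_S)). The corresponding operation is

$$b_S(\varphi)=(\varphi\eta_S)^\sharp .$$

**Full faithfulness.** The functor is faithful because η is injective.

Let h: FS → FS′ be a coalgebra map. For every state ω on FS′,

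$$\omega h\eta_S=b_S(\omega h)\eta_S=b_{S'}(\omega)h\eta_S .$$

The last expression depends only on ωη_{S′}. By (F3), hη_S(S) ⊂ η_{S′}(S′). So g = η_{S′}^{-1}hη_S is unital and n-positive, and h = Fg.

**Essential surjectivity.** Let (A,b) be a coalgebra. For a nonzero Hilbert space H of dimension at most n, define φ ∼ ψ on UCP(A,B(H)) by b(φ) = b(ψ). We check the hypotheses of Theorem 1.

By (b3), b sends (φ_1,…,φ_r): A → B(H)^r to (b(φ_1),…,b(φ_r)). Thus (b2) gives (i).

Suppose φ_λ → φ pointwise strongly. Multiplication is strongly continuous on bounded sets, so φ_λ^♯ → φ^♯ strongly on the algebra generated by η_A(A). This algebra is norm dense and the maps are contractive, so the convergence holds on all of FA. Hence b(φ_λ) → b(φ) pointwise strongly. This gives (ii).

Theorem 1 yields a subsystem S ⊂ A. By (b3), ω ≈ ω′ means b(ω) = b(ω′), so S does not depend on H. For every H as above,

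$$b(\varphi)=b(\psi)\iff\varphi|_S=\psi|_S. \tag{5}$$

Since b(b(φ)) = b(φ), we obtain

$$b(\varphi)|_S=\varphi|_S. \tag{6}$$

Composing with irreducible representations and using (b3) extends (6) to ucp maps into any B ∈ Alg_n.

Let j: S → A be the inclusion, and consider j^♯: FS → A.

- *It is a coalgebra map.* By (6), b(φ)j^♯ = (φj)^♯ = b_S(φj^♯).
- *It is injective.* Each coordinate map of FS is φ^♯ for some ucp map φ: S → M_m with m ≤ n. Extend φ to a ucp map ψ: A → M_m. Then φ^♯ = b(ψ)j^♯ by (6).
- *It is surjective.* Its range is a C\*-subalgebra containing S. By (5) and (b1), two representations of dimension at most n that agree on S are equal. Now apply (F5).

Thus (A,b) ≅ (FS,b_S). ∎

## 6. Proof of Theorem C

Here n = ∞. We keep F, η, ♯ for the ucp adjunction, and use G, γ, ♭ for a Kleisli class.

**Part 1.** Let 𝒞 be a convex Kleisli class. It is closed under products because (φ_i) = (φ_i^♭)∘γ_A.

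Homomorphisms out of GA are determined by their values on γ_A(A). By (F5), γ_A(A) therefore generates GA. So if φ has range in a subalgebra B_0, then so does φ^♭. This proves closure under corestriction.

Let φ: A → B ⊂ B(H) be ucp. Take a Stinespring representation π on H ⊕ H′, and put u = 1 ⊕ (−1). By convexity, ½(π + uπ(·)u) is in 𝒞. It has range in B ⊕ B(H′), and its first coordinate is φ. Corestricting and projecting gives φ ∈ 𝒞.

Conversely, suppose that 𝒞 contains the ucp maps and has both closure properties. A convex combination of φ, ψ ∈ 𝒞(A,B) is (φ,ψ) followed by a ucp map B ⊕ B → B. So 𝒞 is convex.

The left adjoint comes from the solution-set argument of [We]. Up to isomorphism, there is only a set of 𝒞-maps out of A whose range generates their codomain. Take their product, and corestrict it to the C\*-algebra generated by its range. This gives a 𝒞-map γ_A: A → GA. Every 𝒞-map out of A factors through γ_A by a coordinate homomorphism. The factorization is unique because γ_A(A) generates GA.

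**Part 2.** Let S be 𝒞-stable. For φ ∈ 𝒞(FS,B), the map φη_S is ucp, so we may define

$$b(\varphi)=(\varphi\eta_S)^\sharp. \tag{7}$$

Composing with η_S verifies (b1) and (b2). It also shows that Fg is a coalgebra map for every ucp map g between stable systems. We obtain a faithful functor Stab(𝒞) → Coalg(G_𝒞).

By Part 1 and Lemma 2, restricting b to ucp maps turns G_𝒞-coalgebras and their morphisms into Q_∞-coalgebras and their morphisms. So our functor is full by Theorem B.

Now let (A,b) be any G_𝒞-coalgebra. By Theorem B, we may assume that A = FS and that (7) holds for ucp maps. Let φ ∈ 𝒞(A,B), and let ω be a state on B. By (b2),

$$b(\omega\circ b(\varphi))=b(\omega\varphi).$$

Both arguments are states, hence ucp. Composing with η_S gives ω∘b(φ)∘η_S = ωφη_S. Since ω is arbitrary,

$$b(\varphi)\eta_S=\varphi\eta_S .$$

Thus φη_S is cp, and (7) holds for all φ ∈ 𝒞(A,B).

Finally, if ψ: S → B is ucp and θ ∈ 𝒞(B,B′), then θψ = (θψ^♯)η_S is cp. So S is stable, and the functor is essentially surjective.

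**Part 3.** If 𝒞 ⊂ 𝒟, then clearly Stab(𝒟) ⊂ Stab(𝒞).

For the converse, let G and γ belong to 𝒟. Fix A, and put S = γ_A(A) ⊂ GA. This is a closed operator subsystem, because the counit ε is a bounded left inverse of γ_A.

Every ucp map ψ: S → B satisfies ψγ_A ∈ 𝒟. To see this, embed B in B(H), extend ψ to a ucp map GA → B(H), compose with γ_A, and corestrict.

For θ ∈ 𝒟(B,B′), it follows that θψ is the restriction of the homomorphism (θψγ_A)^♭. Hence S is 𝒟-stable, and by assumption it is 𝒞-stable.

So for θ ∈ 𝒞(A,B), the map ψ = θε|_S is ucp. Therefore θ = ψγ_A ∈ 𝒟.

**Part 4.** For 0 ≤ s ≤ 1 and self-adjoint x, y, put

$$q_s(x,y)=x^2+y^2+is(xy-yx)=\tfrac{1+s}2z^*z+\tfrac{1-s}2zz^*,\qquad z=x+iy .$$

Let 𝒞_s consist of the unital positive maps φ such that q_s(φ(x),φ(y)) ≤ φ(q_s(x,y)) for all self-adjoint x, y. This class is closed under composition, products and corestriction. It contains the ucp maps by the Schwarz inequality. By Part 1, it is a convex Kleisli class.

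For 0 ≤ λ ≤ 1, let φ_λ be the unital positive map on M_2 that multiplies each Pauli matrix σ_j by −λ. The difference of the two sides of the inequality does not change when scalars are added to x and y. So take x = u·σ and y = v·σ with u, v ∈ ℝ³. The difference is then

$$(1-\lambda^2)(|u|^2+|v|^2)\,1+2s\lambda(1+\lambda)\,(u\times v)\cdot\sigma .$$

This is positive for all u, v exactly when λ ≤ 1/(1+s). Hence the classes 𝒞_s are pairwise distinct. ∎

## 7. Proof of Theorem D

Put d = 2k. A *tuple* means a d-tuple of self-adjoint elements of a C\*-algebra. The unital C\*-algebra generated by a tuple is separable, so if it is nonzero it acts faithfully on ℓ².

Let x be the direct sum of all tuples y on ℓ² with ∑y_i² ≤ 1. Let R be the operator system with basis 1, x_1,…,x_d. For a tuple y in B, let L_y: R → B be the unital linear map with x_i ↦ y_i. Then

$$L_y\text{ is cp}\iff\sum y_i^2\le1. \tag{8}$$

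Indeed, if the inequality holds, then L_y is the restriction of a homomorphism. The converse follows from Arveson's theorem and Kadison's inequality.

**The systems.** Let 1 ≤ c ≤ d/(d−1). Call a tuple y *c-admissible* if

$$\sum y_i^2\le c\quad\text{and}\quad L_y\text{ is }k\text{-positive}.$$

Admissibility is preserved by direct sums. By Kadison's inequality, it is also preserved by unital k-positive maps between C\*-algebras.

Let z^c be the direct sum of all c-admissible tuples on ℓ². Let S_c be the operator system with basis 1, z_1^c,…,z_d^c. As in (8), the unital map z^c ↦ y is cp if and only if y is c-admissible. Hence S_c is 𝒫_k-stable.

**They are isomorphic in OS_k.** By (F1) and (8), a tuple in M_m with m ≤ k is c-admissible exactly when ∑y_i² ≤ 1. This condition does not depend on c. By (F2), all the unital maps z^c ↦ z^{c′} are therefore k-positive. Also, the state space of each S_c is the Euclidean unit ball of ℝ^d.

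**They are not isomorphic in OS_∞.** We first show that

$$\Big\|\sum_i(z_i^c)^2\Big\|=c. \tag{9}$$

Take anticommuting self-adjoint unitaries u_1,…,u_d on ℓ², a standard test tuple in matrix convexity (see [PSS]). For every real unit vector t, the operator ∑t_i u_i is unitary. So for unit vectors ξ and ζ, the real and imaginary parts of (⟨u_iξ,ζ⟩)_i each have Euclidean norm at most 1. The imaginary part vanishes when ζ = ξ.

Let P be a projection of rank m ≤ k, and let ξ be a unit vector in its range. Extend ξ to an orthonormal basis ξ_1 = ξ, ξ_2,…,ξ_m of that range. Then

$$\sum_i\|Pu_i\xi\|^2=\sum_j\sum_i|\langle u_i\xi,\xi_j\rangle|^2\le1+2(m-1)\le d-1 .$$

Put y_i = (c/d)^{1/2}u_i. Then ∑(Py_iP)² ≤ 1 for all such P, so L_y is k-positive by (8) and (F2). Since ∑y_i² = c, the tuple y is c-admissible. This proves (9).

An isomorphism g: S_c → S_{c′} in OS_∞ induces an affine automorphism of the unit ball, which is an orthogonal map. Hence

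$$\sum_i g(z_i^c)^2=\sum_i(z_i^{c'})^2 .$$

The tuple g(z^c) is c-admissible, so (9) gives c′ ≤ c. By symmetry, c = c′.

**The case k = 1.** The system ℂ is initial in both OS_1 and Stab(𝒫_1). In OS_1, a morphism that induces a bijection on morphisms into ℂ is invertible, by (F4) and compactness of state spaces.

In Stab(𝒫_1), the map S_2 → S_1 with z² ↦ z¹ induces such a bijection but is not invertible. So the two categories are not equivalent. By Theorem C, Coalg(Ω) is not equivalent to OS_1. ∎
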